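# A weighted Betti inequality for singular projective hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a weighted inequality involving all the Betti numbers of a reduced complex projective hypersurface with arbitrary singularities. It strengthens the bounds of Maxim, Păunescu and Tibăr and gives a quantitative complement to their concentration theorem for vanishing cohomology. For isolated singularities we improve their bound on the defect by a factor $d/2$, where $d$ is the degree. We also show that for $d\ge4$, in every dimension and with any coefficient field, smooth hypersurfaces have the largest total Betti number. The main tool is a subharmonic function built from the critical values of a pencil.

## 1. Introduction

Let $V=\{f=0\}\subset\mathbb P=\mathbb{CP}^{n+1}$ be a reduced hypersurface of degree $d\ge2$, with $n\ge1$. Put $s=\dim\operatorname{Sing}V$, and let $V_{\rm sm}$ be a smooth hypersurface of the same degree and dimension. Homology and cohomology have coefficients in a field $K$. Set
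$$\beta_j=b_{n+j}(V)-b_{n+j}(\mathbb P^n)\ge0\quad(j\ge0),\qquad B(n,d)=\frac{(d-1)^{n+2}+(-1)^n(d-1)}d .$$
By the Lefschetz theorem, the total Betti number is $b_*(V)=n+1+\sum_j\beta_j$. For $V_{\rm sm}$ one has $\beta_0=B(n,d)$ and $\beta_j=0$ for $j>0$.

### Known results

Maxim, Păunescu and Tibăr [MPT], extending work of Dimca [Di] and Siersma–Tibăr [ST], study the vanishing cohomology $H^*_\varphi(V)$. It fits into an exact sequence
$$\cdots\to H^k(V)\to H^k(V_{\rm sm})\to H^k_\varphi(V)\to H^{k+1}(V)\to\cdots.\tag{1}$$
They prove that $H^k_\varphi(V)=0$ for $k\notin[n,n+s]$, and deduce
$$\beta_0\le B(n,d),\qquad \beta_{s+1}\le\sum_i\mu_i\tag{2}$$
[MPT, Theorem 1.2, Corollary 1.5, Theorem 1.7]. Here $\mu_i$ is the transversal Milnor number along the $i$-th connected $s$-dimensional stratum $S_i$ of $\operatorname{Sing}V$. Their Remark 3.1 refines $\mu_i$ using monodromy coinvariants.

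Applied to linear sections, the first bound gives $\beta_j\le B(n-j,d)$. The resulting bound on $b_*(V)$ exceeds $b_*(V_{\rm sm})$ by about $d^n$. The best general estimates that I know are of this kind, $b_*(V)\le d^{n+1}+O_n(d^n)$. See Wan–Zhang [WZ] and Pan–Zhang–Zhang [PZZ, §1.2], who also treat positive characteristic and more general varieties.

For isolated singularities, $\beta_1$ is the *defect*. Jung and Saito [JS] give several descriptions of it. Lindner [Li] shows that a nonzero rational defect forces the total Tjurina number to grow at least linearly in $d$. Cheltsov [Ch] shows that a nodal threefold with nonzero rational defect has at least $(d-1)^2$ nodes. These two results are criteria for the defect to vanish; our concern is its size.

### New results

**Theorem 1.** *Suppose $\operatorname{char}K\nmid d$. Then*
$$\sum_{j=0}^n w_j\,\beta_j\le B(n,d),\qquad w_j=\frac{(d-1)^j+(-1)^j}{2}.$$
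*For $K=\mathbb Q$ this is equivalent to*
$$\dim H^n_\varphi(V)\ \ge\ \frac d2\,\beta_1+\sum_{j\ge1}w_{j+1}\dim H^{n+j}_\varphi(V).$$

Keeping only the term $j=0$ gives the first bound in (2). The second form shows that, for $d\ge3$, the lowest vanishing cohomology group dominates all the others, with exponentially growing weights.

Put $\mu(V)=(-1)^n\big(\chi(V_{\rm sm})-\chi(V)\big)$. For isolated singularities this is the sum of the Milnor numbers.

**Theorem 2.** *Let $K$ be any field and $d\ge3$. Then $\mu(V)>0$ if $V$ is singular, and*
$$b_*(V)\le b_*(V_{\rm sm})-\Big(1-\frac4d\Big)\mu(V).$$
*In particular, $b_*(V)\le b_*(V_{\rm sm})$ for $d\ge4$. For $d\ge5$, equality $b_*(V)=b_*(V_{\rm sm})$ holds only when $V$ is smooth.*

By the Smith inequality, a reduced real hypersurface of degree $d\ge4$ therefore satisfies
$$b_*(V(\mathbb R);\mathbb F_2)\le n+1+B(n,d).$$
This is the classical bound for smooth hypersurfaces, now with arbitrary singularities allowed.

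For the next statement, let $\delta_i=\deg\overline{S_i}$. Let $\mu_i'\le\mu_i$ be the Milnor number of a general hyperplane section of the transversal singularity at a general point of $S_i$. The groups $\widetilde H_{n-s-1}$ of the transversal links form a local system on $S_i$; let $\kappa_i\le\mu_i$ be the dimension of its coinvariants.

**Theorem 3.** *For any field $K$ and any singular $V$,*
$$\beta_{s+1}\le\sum_i\min\Big\{\kappa_i,\ \frac{\delta_i(\mu_i+\mu_i')}{d}\Big\}.$$
*In particular, if the singularities are isolated, then $\beta_1\le\frac2d\sum_x\mu_x$.*

This improves the second bound in (2) term by term.

All three theorems rest on one estimate, Proposition 9. Its simplest consequence is an inequality of Plücker type. Let $p_k$ be the degree of the gradient map of the restriction of $f$ to a general $\mathbb P^k\subset\mathbb P$, with $p_0=1$. Let $d^\vee$ be the class of $V$, that is, the number of smooth points of $V$ whose tangent hyperplane lies in a general pencil.

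**Theorem 4.** *If $\operatorname{char}K\nmid d$, then $d^\vee\le d\,(p_n-\beta_1)$. For every field, $d^\vee\le d\,(p_n-\beta_1+\beta_2)$.*

### Sharpness and limits

* Theorem 4 is an equality for smooth hypersurfaces.
* Theorem 3 is an equality for $d$ general hyperplanes in every dimension: both sides are $d-1$, whereas (2) gives $\binom d2$.
* Theorems 1 and 2 are equalities for smooth hypersurfaces and for $d$ general lines in $\mathbb P^2$.
* A cone with vertex $\mathbb P^{j-1}$ over a smooth hypersurface has $\beta_j=B(n-j,d)$. So in any fixed dimension, no weight $w_j$ can be improved by more than a factor $2+o(1)$ as $d\to\infty$.
* The inequality $b_*(V)\le b_*(V_{\rm sm})$ fails for a triangle in $\mathbb P^2$ and for nodal quadrics of odd dimension. Four general lines give equality. I do not settle it for cubics of dimension at least $2$.

### Method

A general pencil presents $f$ as a family of polynomials $g_t$ on $\mathbb C^n$. The moduli of the critical values of $g_t$ define a norm on the space of Lefschetz thimbles. We show that the logarithmic volume of any sub-local system of rank $\ell$ is subharmonic in $t$. It grows at most like $d\ell\log|t|$, and it has a logarithmic pole wherever one of its thimbles shrinks to a point. Hence there are at most $d\ell$ poles, counted with multiplicity.

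The use of polar curves and their critical values goes back to Lê and Teissier; see also [DP]. The norm is analogous to the non-archimedean harmonic metrics arising from [GS], but we use no result of that theory.

## 2. Standard facts

**(F1) Gysin maps.** For a general hyperplane $H$, the Gysin map $H^k(V\cap H)\to H^{k+2}(V)$ is an isomorphism for $k\ge n$. Indeed, transversality to a Whitney stratification gives $H^k(V\cap H)\cong H^{k+2}(V,V\setminus H)$, and the affine variety $V\setminus H$ has no cohomology above degree $n$. Hence, if $n\ge2$,
$$\beta_j(V\cap H)=\beta_{j+1}(V)\qquad(j\ge1).$$

**(F2) Zariski–Lefschetz theorem** [HL]. If $U$ is the complement of a hypersurface in $\mathbb P^{n+1}$ and $H$ is general, then $H_i(U\cap H)\to H_i(U)$ is bijective for $i<n$ and surjective for $i=n$.

**(F3) Dimca–Papadima formula** [DP, Theorem 1]. For a general flag $\mathbb P^{k-1}\subset\mathbb P^k\subset\mathbb P$,
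$$p_k=(-1)^k\chi\big(\mathbb P^k\setminus(V\cup\mathbb P^{k-1})\big).$$
Thus $\chi(\mathbb P\setminus V)=\sum_{k=0}^{n+1}(-1)^kp_k$. Also $p_1=d-1$, and $p_k=(d-1)^k$ when $V$ is smooth.

**(F4) Teissier's formula** [Te, Chapter II]. Suppose the germ $V=\{g(t,z)=0\}$ and its section by $t=0$ have isolated singularities at the origin, with Milnor numbers $\mu$ and $\mu'$. Then the curve $\{\partial_zg=0\}$ meets $V$ there with multiplicity $\mu+\mu'$. For a general linear form $t$, one has $\mu'\le\mu$.

We also use Kleiman's transversality theorem [Kl] and the generic topological triviality of algebraic maps [Ve].

## 3. The polar curve

Choose a birational morphism $\pi:Y\to\mathbb P$ from a smooth projective variety, which is an isomorphism off $\operatorname{Sing}V$ and makes the Jacobian ideal $J$ of $f$ invertible. The gradient map then becomes a morphism $\sigma:Y\to\mathbb P^\vee$.

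Let $\Lambda\subset\mathbb P^\vee$ be a general pencil of hyperplanes, with axis $A\cong\mathbb P^{n-1}$. By Kleiman's theorem, $\widetilde\Gamma=\sigma^{-1}(\Lambda)$ is a smooth curve, possibly empty. It meets the components $D$ of $\pi^{-1}(V)$ transversally at general points, and it meets $D$ only if $\dim\sigma(D)=n$. The *polar curve* is $\Gamma=\pi(\widetilde\Gamma)$.

Choose two general members of $\Lambda$ as the coordinate hyperplanes $H_\infty=\{x_0=0\}$ and $\{x_1=0\}$. Use affine coordinates $(t,z)\in\mathbb C\times\mathbb C^n$, where $t=x_1/x_0$. Write
$$g(t,z)=g_t(z)=f(1,t,z),\qquad X=\{g=0\},\qquad X_t=\{g_t=0\},$$
and let $H_t=\{x_1=tx_0\}$.

**Lemma 5.** *The curve $\Gamma$ does not meet $A$. There are constants $R,C>0$ such that*
$$|\partial_tg|\le C|\partial_zg|,\qquad |g|\le C|z|\,|\partial_zg|\qquad\text{whenever }|z|\ge R(1+|t|).\tag{3}$$

*Proof.* Let $G=(\pi,\sigma)(Y)\subset\mathbb P\times\mathbb P^\vee$, and let $I$ be the point–hyperplane incidence variety. The variety $G$ is irreducible of dimension $n+1$, and Euler's formula shows that $G\not\subset I$. So $\dim(G\cap I)\le n$.

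Now $I$ is homogeneous of dimension $2n+1$, and $A\times\Lambda\subset I$ has dimension $n$. By Kleiman's theorem, $G\cap(A\times\Lambda)=\emptyset$. In particular $\Gamma\cap A=\emptyset$.

The line $\Lambda$ consists of the covectors whose $z$-components vanish. By compactness, $|\nabla f|\le C|\partial_zf|$ over a neighbourhood of $A$. This and Euler's formula give (3), after enlarging $C$. ∎

Since $H_\infty$ is general in $\Lambda$, the finite set $\Gamma\cap V$ lies in $X$. Off $V\cup H_\infty$, the curve $\Gamma$ is the scheme $\{\partial_zg=0\}$. Put $r=\deg\Gamma$. For general $t$, the hyperplane $H_t$ meets $\Gamma$ transversally in $r$ points off $V$. These are the critical points of $g_t$ with nonzero critical value, and transversality says that they are nondegenerate. They are also the preimages of the general point $[A]\in H_t^\vee$ under the gradient map of $f|_{H_t}$. Hence
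$$r=p_n .$$
The curve $\Gamma$ meets the smooth locus of $V$ transversally in $d^\vee$ points. By Bézout's theorem,
$$dp_n-d^\vee=\sum_{x\in\operatorname{Sing}V}(\Gamma\cdot V)_x.\tag{4}$$

**Lemma 6.** $\ dp_n-d^\vee\le2\big((d-1)p_n-p_{n+1}\big)$.

*Proof.* For a component $D$ of $\pi^{-1}(V)$, let $m_D$ and $k_D$ be the orders of $f$ and $J$ along $D$. If $\pi(D)\not\subset\operatorname{Sing}V$, then $m_D=1$ and $k_D=0$. The line bundle
$$\sigma^*\mathcal O(1)=\pi^*\mathcal O(d-1)\otimes\mathcal O\Big(-\sum k_DD\Big)$$
has degree $p_{n+1}$ on $\widetilde\Gamma$. Summing over the divisors above $\operatorname{Sing}V$, we get
$$(d-1)p_n-p_{n+1}=\sum k_D\,(\widetilde\Gamma\cdot D),\qquad dp_n-d^\vee=\sum m_D\,(\widetilde\Gamma\cdot D).$$
It suffices to prove $m_D\le2k_D$ when $S=\pi(D)\subset\operatorname{Sing}V$ and $\dim\sigma(D)=n$. We drop the subscript $D$.

Work near a general point of $D$. Choose local coordinates $x=(x',x'')$ on $\mathbb P$ with $S=\{x'=0\}$ and $x'\in\mathbb C^\nu$, and regard them also as functions on $Y$. Choose local equations $F$ of $V$ and $u$ of $D$ with $F\circ\pi=u^m$.

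Locally $J=(F,\partial_xF)$. The chain rule shows that some component of $\partial_xF$ has order at most $m-1$ along $D$. So $k<m$, and $(\partial_xF)\circ\pi=u^k\xi$ for a nowhere vanishing holomorphic covector $\xi=(\xi',\xi'')$. Moreover
$$\xi'\cdot dx'+\xi''\cdot dx''=m\,u^{m-k-1}\,du.\tag{5}$$

Since $k<m$, Euler's formula shows that for $q\in D$, the hyperplane $\sigma(q)$ passes through $\pi(q)$, with conormal direction $\xi(q)$. As $\dim\sigma(D)=n$, the map $(\pi,[\xi])$ is an immersion on $D$ near our general point. Restricting (5) to $D$ gives $\xi''|_D=0$, because $x''|_D$ is a submersion. Therefore
$$(x'',[\xi']):D\to\mathbb C^{n+1-\nu}\times\mathbb P^{\nu-1}$$
is a local isomorphism.

Complete $(u,x'')$ to local coordinates $(u,x'',y_1,\dots,y_{\nu-1})$ on $Y$. By the preceding paragraph, the vectors $\xi',\partial_{y_1}\xi',\dots,\partial_{y_{\nu-1}}\xi'$ form a basis of $\mathbb C^\nu$ along $D$. Write $x'=u^ev$ with $v|_D\ne0$. The coefficients of $du$ and $dy_i$ in (5) give
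$$u^{e-1}\big(e\,\xi'\cdot v+u\,\xi'\cdot\partial_uv\big)=m\,u^{m-k-1},\qquad \xi'\cdot\partial_{y_i}v=0 .$$
If $\xi'\cdot v$ vanished identically on $D$, differentiation would give $\partial_{y_i}\xi'\cdot v=0$ on $D$ for all $i$. This would force $v|_D=0$. Hence $\xi'\cdot v\not\equiv0$ on $D$, and so $e=m-k$.

Finally, $S\subset\operatorname{Sing}V$ implies $F\in(x')^2$. Thus $m\ge2e=2(m-k)$, which is $m\le 2k$. ∎

## 4. A subharmonic volume

Fix a finite set $E\subset\mathbb C$ such that:

* the pair $(\mathbb C^{n+1},X)$ is topologically locally trivial over $\mathbb C\setminus E$;
* for $t\notin E$, the hyperplane $H_t$ meets $\Gamma$ transversally and off $V$;
* for $t\notin E$, (F2) applies to $H_t$ and $\mathbb C^{n+1}\setminus X$, and $\chi(\mathbb C^n\setminus X_t)=(-1)^nr$.

The last condition can be met because $(H_\infty,H_t)$ is a general pair of hyperplanes for all but finitely many $t$.

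### The local system of thimbles

For $t\notin E$, let $y_1,\dots,y_r$ be the critical points of $g_t$ off $X_t$. Their critical values $c_1,\dots,c_r$ need not be distinct. By (3), $|y_i|<R(1+|t|)$, so
$$|c_i|\le C'(1+|t|)^d\tag{6}$$
for a constant $C'$. Put $T_t(a)=\{z:|g_t(z)|<a\}$. For $0<\varepsilon<\min|c_i|$, define
$$M_t=H_n\big(\mathbb C^n,T_t(\varepsilon)\big)=\widetilde H_{n-1}\big(T_t(\varepsilon)\big).$$

On $\mathbb C^n\setminus X_t$, the function $\log|g_t|$ is a Morse function whose critical points all have index $n$. It need not be proper. However, the vector field
$$-g\,\overline{\partial_zg}/|\partial_zg|^2$$
decreases it at unit speed and, by (3), has at most linear growth at infinity. No trajectory escapes to infinity in finite time, so the usual deformation lemmas of Morse theory apply.

Consequently $M_t$ does not depend on $\varepsilon$. For $0<a<b\le\infty$, the homology $H_*(T_t(b),T_t(a))$ is concentrated in degree $n$, with one generator for each $i$ such that $a\le|c_i|<b$. For $b$ slightly larger than $a$,
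$$H_n\big(T_t(b),T_t(a)\big)=\bigoplus_{|c_i|=a}H_n\big(T_t(a)\cup\{y_i\},T_t(a)\big),\tag{7}$$
and each summand is one-dimensional.

The spaces $M_t$ form a local system $M$ on $\mathbb C\setminus E$. To see this, take a small disc $\Delta\subset\mathbb C\setminus E$ and choose $\varepsilon$ with $3\varepsilon<\min|c_i|$ on $\Delta$. Lift a tangent vector $\dot t$ by
$$\dot z=-\dot t\,\psi(|g|)\,\partial_tg\;\overline{\partial_zg}/|\partial_zg|^2,$$
where $\psi$ is a cutoff function supported in $[\varepsilon/2,2\varepsilon]$ and equal to $1$ near $\varepsilon$. This lift is bounded by (3) and is tangent to $\{|g|=\varepsilon\}$. It therefore trivializes the pairs $(\mathbb C^n,T_t(\varepsilon))$ over $\Delta$.

By a *thimble at $y_i$* we mean a relative $n$-cycle of
$$\big(T_t(|c_i|)\cup\{y_i\},\,T_t(\varepsilon)\big)$$
whose class in the corresponding summand of (7) is nonzero. Thimbles exist because $H_{n-1}(T_t(|c_i|),T_t(\varepsilon))=0$.

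By (7), any choice of one thimble $e_i$ at each $y_i$ gives a basis of $M_t$. The $e_i$ with $|c_i|<a$ span the image $F_a$ of $H_n(T_t(a),T_t(\varepsilon))$. For $0\ne v=\sum v_ie_i$, set
$$\|v\|_t=\inf\{a:v\in F_a\}=\max\{|c_i|:v_i\ne0\}.$$
The first expression shows that this does not depend on the choice of thimbles.

For a subspace $L\subset M_t$ of dimension $\ell$, define
$$\operatorname{vol}_t(L)=\min\Big\{\prod_{k=1}^\ell\|v^{(k)}\|_t:\ v^{(1)},\dots,v^{(\ell)}\text{ a basis of }L\Big\}.$$
Let $\mathcal B(L)$ be the set of $\ell$-element subsets $I\subset\{1,\dots,r\}$ for which the $I$-th Plücker coordinate of $L$ in the basis $(e_i)$ is nonzero. Then
$$\operatorname{vol}_t(L)=\max_{I\in\mathcal B(L)}\ \prod_{i\in I}|c_i|.\tag{8}$$
Indeed, take any basis of $L$ and any $I\in\mathcal B(L)$. A nonzero term of the $I$-th minor matches the basis vectors with the elements of $I$, so $\prod\|v^{(k)}\|_t\ge\prod_{i\in I}|c_i|$. Equality holds for an echelon basis and its set of pivots, when the coordinates are ordered by decreasing $|c_i|$.

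**Lemma 7.** *Let $L\subset M$ be a sub-local system of rank $\ell$. Then $u_L(t)=\log\operatorname{vol}_t(L_t)$ is subharmonic on $\mathbb C\setminus E$, and*
$$u_L(t)\le d\ell\log(1+|t|)+O(1).$$

*Proof.* The bound follows from (6).

Near $t_0\notin E$, the points $y_i(t)$ and the values $c_i(t)$ are holomorphic in $t$. Fix $i$ and a thimble $Z$ at $y_i(t_0)$. Apply the holomorphic Morse lemma with parameters to $\log(g_t/c_i(t))$, and then use a cutoff. This gives a smooth family of diffeomorphisms $\phi_t$ of $\mathbb C^n$, with $\phi_{t_0}=\mathrm{id}$ and $\phi_t(y_i(t_0))=y_i(t)$, such that
$$g_t\circ\phi_t=\frac{c_i(t)}{c_i(t_0)}\,g_{t_0}$$
on a fixed open neighbourhood $N$ of $y_i(t_0)$.

On the compact part of the support of $Z$ outside $N$, we have $|g_{t_0}|<|c_i(t_0)|$. On the support of $\partial Z$, we have $|g_{t_0}|<\varepsilon$. These strict inequalities persist for $t$ near $t_0$. Together with the identity on $N$ and excision, they show that $\phi_t(Z)$ is a thimble at $y_i(t)$. Since these cycles vary continuously, their classes form a flat section of $M$.

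Thus, near $t_0$, there is a flat basis of $M$ consisting of thimbles. In this basis $\mathcal B(L_t)$ does not depend on $t$. By (8), $u_L$ is locally the maximum of finitely many harmonic functions $\sum_{i\in I}\log|c_i(t)|$. ∎

## 5. The main estimate

For an open disc $\Delta\subset\mathbb C\setminus E$, put $X_\Delta=X\cap(\Delta\times\mathbb C^n)$. Alexander duality and local triviality give
$$H_c^{n+j}(X_\Delta)\cong\widetilde H_{n+1-j}\big((\Delta\times\mathbb C^n)\setminus X\big)\cong\widetilde H_{n+1-j}(\mathbb C^n\setminus X_t)\qquad(t\in\Delta).\tag{9}$$
In particular, the groups $H_c^{n+1}(X_\Delta)$ form a local system $\mathcal G$ on $\mathbb C\setminus E$. Extension by zero defines a morphism to a constant local system,
$$\gamma:\mathcal G\to H^{n+1}_c(X).$$
Put
$$Q=\ker\big(H_c^{n+1}(X)\to H^{n+1}(V)\big)\cong\operatorname{coker}\big(H^n(V)\to H^n(V\cap H_\infty)\big).$$

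**Lemma 8.** *We have $\operatorname{rank}\ker\gamma+\dim Q=r-\beta_1+\beta_2$. If $\operatorname{char}K\nmid d$, then $\dim Q\ge\beta_2$.*

*Proof.* The groups (9) vanish for $j\le0$, because $\mathbb C^n\setminus X_t$ is affine of dimension $n$. Under Alexander duality, $H_c^{n+j}(X_\Delta)\to H_c^{n+j}(X)$ is induced by the inclusion of complements. By (F2), it is surjective for $j=1$ and bijective for $j\ge2$. Taking alternating sums in (9) gives
$$r-(-1)^n=\operatorname{rank}\ker\gamma+\sum_{j\ge1}(-1)^{j-1}\dim H_c^{n+j}(X).$$
By the exact sequence of $(V,V\cap H_\infty)$ and (F1), the last sum equals
$$\dim Q+\sum_{j\ge1}(-1)^{j-1}\big(b_{n+j}(V)-b_{n+j+2}(V)\big)=\dim Q+b_{n+1}(V)-b_{n+2}(V).$$
Since $b_{n+1}(V)-b_{n+2}(V)=\beta_1-\beta_2-(-1)^n$, the first assertion follows.

Let $h$ be the hyperplane class. By (F1), $Q\cong H^{n+2}(V)/hH^n(V)$. If $d$ is invertible in $K$, then $h$ restricts to zero on $\mathbb P\setminus V$, because $\mathcal O(d)$ is trivial there. The connecting map $H^*(V)\to H_c^{*+1}(\mathbb P\setminus V)$ commutes with multiplication by $h$. So $hH^n(V)$ lies in the image of $H^{n+2}(\mathbb P)$. This image has dimension at most $b_{n+2}(\mathbb P^n)$, which gives $\dim Q\ge\beta_2$. ∎

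If $x\in X$ is a smooth point or an isolated singular point, its link $\mathrm{Lk}_x$ lies in $X_{\rm reg}$. Let $W_x$ be the image of
$$\widetilde H_{n-1}(\mathrm{Lk}_x)\to H_{n-1}(X_{\rm reg})\cong H_c^{n+1}(X_{\rm reg})\to H_c^{n+1}(X).$$
At a smooth point the link is a $(2n-1)$-sphere, so $W_x=0$.

**Proposition 9.** *Let $\Sigma\subset\Gamma\cap V$ consist of smooth points and isolated singular points of $V$. Let $W\subset H_c^{n+1}(X)$ be a subspace containing $W_x$ for every $x\in\Sigma$. Then*
$$\sum_{x\in\Sigma}(\Gamma\cdot V)_x\le d\,\big(\operatorname{rank}\ker\gamma+\dim W\big).$$

*Proof.* **Step 1: a sub-local system.** For a small disc $\Delta$, take the cap product with the fundamental class of $X_\Delta$ and then the map induced by inclusion:
$$\theta:H_c^{n+1}(X_\Delta)\to H_{n-1}(X_\Delta)\to H_{n-1}\big(\{t\in\Delta,\ |g|<\varepsilon\}\big)\cong H_{n-1}\big(T_t(\varepsilon)\big).$$
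These maps are compatible with shrinking $\Delta$, so $\theta$ is a morphism of local systems. Put
$$L=\theta(\gamma^{-1}W)\cap M.$$
The intersection matters only for $n=1$, where it selects the reduced classes. The rank $\ell$ of $L$ satisfies $\ell\le\operatorname{rank}\ker\gamma+\dim W$.

**Step 2: small thimbles belong to $L$.** Let $x\in\Sigma$ and $\tau=t(x)$, so $\tau\in E$. Near $x$, the set $\{\partial_zg=0\}$ equals $\Gamma$, since $V$ has no other singular points nearby. Hence $g_\tau$ has an isolated critical point at $x$. Choose a small Milnor ball $\mathbb B\subset\mathbb C^n$ for it.

For $t\ne\tau$ close to $\tau$, the critical points of $g_t$ in $\mathbb B$ are those $y_i(t)$ that tend to $x$. They are nondegenerate and have nonzero critical values. The product of these values is the norm of $g$ under the finite map $t:(\Gamma,x)\to(\mathbb C,\tau)$. Therefore
$$\prod_{y_i(t)\in\mathbb B}|c_i(t)|=O\big(|t-\tau|^{(\Gamma\cdot V)_x}\big).\tag{10}$$

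For each such $i$, choose a path from $c_i(t)$ to $0$ that starts radially, has strictly decreasing modulus, and meets no further critical value. The classical Lefschetz thimble of $y_i(t)$ over this path is an $n$-disc in $\mathbb B$. It is a thimble in the sense of §4. Denote its class by $e_i\in M_t$.

Its boundary is a reduced $(n-1)$-cycle in $X_t$, contained in a small punctured neighbourhood of $x$ in $X$. That neighbourhood is smooth and retracts onto $\mathrm{Lk}_x$. For a small disc $\Delta\ni t$, Poincaré duality on $X_\Delta\cap X_{\rm reg}$ and extension by zero turn this cycle into a class $\zeta_i\in H_c^{n+1}(X_\Delta)$. By construction, $\gamma(\zeta_i)\in W_x$ and $\theta(\zeta_i)=e_i$. Hence $e_i\in L_t$.

**Step 3: counting poles.** Fix $\tau\in E$ and let $t$ be near $\tau$. Collect the classes $e_i$ from Step 2 for all $x\in\Sigma$ with $t(x)=\tau$. They are thimbles at distinct critical points, so they are linearly independent. Extend them to a basis of $L_t$. By (6) and (10),
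$$u_L(t)\le\sum_{x\in\Sigma,\ t(x)=\tau}(\Gamma\cdot V)_x\,\log|t-\tau|+O(1).$$
By Lemma 7, the function
$$u_L(t)-\sum_{x\in\Sigma}(\Gamma\cdot V)_x\log|t-t(x)|$$
is subharmonic on $\mathbb C\setminus E$. It is bounded above near each point of $E$, so it extends to a subharmonic function on $\mathbb C$ that is finite off $E$. At infinity it is at most
$$\Big(d\ell-\sum_{x\in\Sigma}(\Gamma\cdot V)_x\Big)\log|t|+O(1).$$
By the maximum principle, the coefficient of $\log|t|$ cannot be negative. ∎

## 6. Proofs of the theorems

### Proof of Theorem 4

Apply Proposition 9 with $W=0$ to the $d^\vee$ smooth points of $V$ on $\Gamma$. This gives $d^\vee\le d\operatorname{rank}\ker\gamma$. Now use Lemma 8. ∎

### Proof of Theorem 1

For $1\le j\le n$, put
$$\lambda_j=(d-1)p_{n+1-j}-p_{n+2-j}.$$
Apply (4), Lemma 6 and Theorem 4 to the section of $V$ by a general $\mathbb P^{n+2-j}$. By (F1), the numbers $\beta_1,\beta_2$ of this section are the numbers $\beta_j,\beta_{j+1}$ of $V$. We obtain $\lambda_j\ge0$ and
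$$\beta_j\le\frac2d\lambda_j\quad\text{if }\operatorname{char}K\nmid d,\qquad\qquad\beta_j-\beta_{j+1}\le\frac2d\lambda_j\quad\text{for every }K.\tag{11}$$
For comparison, the $\lambda_j$ are the generic Lê numbers of $f$ at the origin, and Massey's bounds for Milnor fibres [Ma] give $\beta_j\le\lambda_j$ over $\mathbb Q$.

Set $q_k=(d-1)^k-p_k$. Then $q_0=q_1=0$, and
$$q_k=(d-1)q_{k-1}+\lambda_{n+2-k}\qquad(2\le k\le n+1).$$
By (F3), $\mu(V)=\sum_k(-1)^{n+1-k}q_k$. Solving the recursion gives
$$B(n,d)-\sum_{j\ge0}(-1)^j\beta_j=\mu(V)=\sum_{j=1}^n\alpha_j\lambda_j,\tag{12}$$
where
$$\alpha_j=\sum_{i=0}^{j-1}(-1)^{j-1-i}(d-1)^i=\frac{(d-1)^j-(-1)^j}d\ge0 .$$
If $\operatorname{char}K\nmid d$, then (11) and (12) yield
$$B(n,d)\ge\beta_0+\sum_{j\ge1}\Big(\frac{d\alpha_j}2+(-1)^j\Big)\beta_j=\sum_{j\ge0}w_j\beta_j.$$

Now let $K=\mathbb Q$. For $k>n$, the map $H^k(V)\to H^k(V_{\rm sm})$ is surjective, because its target is zero or spanned by a power of $h$. Also $H_\varphi^{n-1}(V)=0$ by [MPT, Theorem 1.2]. The sequence (1) therefore gives
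$$\dim H^n_\varphi(V)=B(n,d)-\beta_0+\beta_1,\qquad\dim H_\varphi^{n+j}(V)=\beta_{j+1}\quad(j\ge1).$$
Since $w_1+1=d/2$, the two forms of the theorem are equivalent. ∎

### Proof of Theorem 2

For $d\ge3$, we have $\alpha_1=1$, $\alpha_2=d-2\ge1$, and
$$\alpha_{i+2}-\alpha_i=(d-2)(d-1)^i\ge1.$$
So $\alpha_i\ge\lceil i/2\rceil$.

Since $\beta_{n+1}=0$, the second inequality of (11) gives $\beta_j\le\frac2d\sum_{i\ge j}\lambda_i$ for $j\ge1$. Hence
$$\sum_{j\text{ odd}}\beta_j\le\frac2d\sum_i\lceil i/2\rceil\lambda_i\le\frac2d\,\mu(V).$$
By (12),
$$b_*(V_{\rm sm})-b_*(V)=\mu(V)-2\sum_{j\text{ odd}}\beta_j\ge\Big(1-\frac4d\Big)\mu(V).$$

Suppose $V$ is singular. A general section of codimension $s$ has a nonempty finite singular set, and these points lie on its polar curve by (F4). Then (4) and Lemma 6 give $\lambda_{s+1}>0$. So $\mu(V)>0$ by (12). ∎

### Proof of Theorem 3

Let $V'$ be a general linear section of $V$ of dimension $n'=n-s\ge1$. Its singular points are isolated. There are $\delta_i$ of them on $S_i$, and at each of these $V'$ is a transversal slice to $S_i$. By (F1), the iterated Gysin map is an isomorphism
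$$H^{n'+1}(V')\cong H^{n+s+1}(V),\tag{13}$$
and $\beta_1(V')=\beta_{s+1}(V)$. Also $\beta_2(V')=0$. This is clear if $n'=1$; otherwise it follows from (F1), since a general hyperplane section of $V'$ is smooth.

For $x\in S_i$, the transversal link $\mathrm{Lk}_x$ lies in $V_{\rm reg}$. It gives a map
$$\widetilde H_{n'-1}(\mathrm{Lk}_x)\to H_{n'-1}(V_{\rm reg})\cong H_c^{n+s+1}(V_{\rm reg})\to H^{n+s+1}(V).$$
By local topological triviality along $S_i$, these maps form a morphism from a local system on $S_i$ to a constant one. It factors through the coinvariants. So all the images lie in one subspace $W_i$ of dimension at most $\kappa_i$.

If $F$ is the compact transversal Milnor fibre, then $\widetilde H_{n'-1}(F)=0$. Hence $H_{n'}(F,\partial F)\cong K^{\mu_i}$ surjects onto $\widetilde H_{n'-1}(\mathrm{Lk}_x)$. This justifies the inequality $\kappa_i\le\mu_i$ stated in §1.

Now carry out §§3–5 for $V'$, keeping the notation $X,\Gamma,r,\gamma,Q$. Fix any set $I$ of indices. Let $W\subset H_c^{n'+1}(X)$ be the preimage of $\sum_{i\in I}W_i$ under extension by zero followed by (13). Then
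$$\dim W\le\dim Q+\sum_{i\in I}\kappa_i .$$
On the smooth loci, the Gysin map is Poincaré dual to the map on homology induced by $V'_{\rm reg}\subset V_{\rm reg}$. Therefore $W_x\subset W$ whenever $x\in V'\cap S_i$ with $i\in I$.

Let $\Sigma$ consist of all points of $\Gamma\cap V'$ except those on the strata $S_i$ with $i\notin I$. Near a singular point of $V'$, the scheme $\{\partial_zg=0\}$ is a generically reduced complete intersection curve, so it equals $\Gamma$. The member of the general pencil through that point is a general hyperplane through it. Hence Bézout's theorem, (F4), Proposition 9 and Lemma 8 give
$$dr-\sum_{i\notin I}\delta_i(\mu_i+\mu_i')=\sum_{x\in\Sigma}(\Gamma\cdot V')_x\le d\Big(r-\beta_{s+1}(V)+\sum_{i\in I}\kappa_i\Big).$$
Thus
$$\beta_{s+1}(V)\le\sum_{i\in I}\kappa_i+\sum_{i\notin I}\frac{\delta_i(\mu_i+\mu_i')}d .$$
Choosing $I$ to minimize the right side proves the first assertion. For $s=0$, we have $\delta_i=1$ and $\mu_i'\le\mu_i$, which gives the second. ∎
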